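\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\M}{{\cal M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{On Language Containment for\\ History-Deterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automaton on infinite words is {\em history deterministic\/} (HD) if its nondeterministic choices can be made on the fly, with no knowledge of the future. Language containment in an HD automaton reduces to a game, and for the parity condition this leads to an efficient algorithm. For the other classical acceptance conditions, the game gives only NP or PSPACE upper bounds, whereas the problem for deterministic automata is in P.

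We study containment, equivalence, and universality under these conditions. We prove that whenever containment in an HD Rabin, Streett, or Muller automaton fails, there is an ultimately periodic counterexample of polynomial length. This places the three problems in coNP, and we show that they are coNP-complete for Streett and Muller automata. For Rabin automata they are in NP$\,\cap\,$coNP, yet a polynomial algorithm for them would solve the Learning with Errors problem in time $2^{\tilde{O}(\sqrt{n})}$. For Emerson-Lei automata, counterexamples may be exponentially long. We show that they are still generated by a small graph, and that the three problems are $\Pi_2^p$-complete.
\end{abstract}

\section{Introduction}

{\em Language containment\/} is a basic question about automata: given $\A$ and $\B$, is every word that $\A$ accepts also accepted by $\B$? For automata on infinite words, it is the question of whether a nonterminating system satisfies its specification. Its difficulty is governed by the branching mode of $\B$. When $\B$ is nondeterministic, the problem is PSPACE-hard already for the B\"uchi condition \cite{SVW87}. When $\B$ is deterministic, it is solvable in polynomial time for all of the B\"uchi, parity, Rabin, Streett, and Muller conditions \cite{CDK93}.

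{\em History-deterministic\/} (HD) automata, also known as good-for-games automata, lie between the two modes \cite{HP06,Col09,BL23}. An HD automaton has a strategy that builds a run while reading the input, and the run is accepting whenever the input is in the language. HD automata can be exponentially smaller than deterministic ones \cite{KS15}. They are of interest also beyond the parity condition. For example, the size of a minimal HD Rabin automaton for a Muller language is exactly the memory needed in games with this objective \cite{CCL22}.

One of the main attractions of HD automata is that containment in them requires no complementation. If $\B$ is HD, then $L(\A)\subseteq L(\B)$ iff $\B$ wins the {\em fair-simulation game\/} against $\A$ \cite{HKR02,HP06}. For parity automata, this gives an NP upper bound \cite{Sch20}. Prakash showed that the simulation game itself is NP-hard, and that containment can nevertheless be reduced to a parity game \cite{Pra24}. With the recent polynomial algorithms for parity games (see \cite{Com26} and the references there), containment for HD parity automata is thus in P.

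For the richer conditions, the complexity has, to the best of our knowledge, remained open. The simulation game gives an NP upper bound for Rabin automata, and a PSPACE upper bound for Streett, Muller, and Emerson-Lei automata. Games with such objectives are hard \cite{EJ99,HD05}, but their hardness does not transfer to containment. Indeed, an automaton that is induced by a game need not be HD when the game is lost. It may even be universal, as a run can depend on future moves of the opponent. Accordingly, no lower bounds were known beyond those for deterministic automata.

In this work we study containment for all these conditions. The results appear in Table~\ref{t1}. They apply also to equivalence and to universality.

\begin{table}[h]
\footnotesize
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & Deterministic & HD, known & HD, this paper\\ \hline\hline
Parity & P & P \cite{Pra24,Com26} & \\ \hline
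Rabin & P & NP & NP$\,\cap\,$coNP, hard under LWE\\
 & & & Theorems~\ref{rabin upper},~\ref{rabin lower}\\ \hline
Streett, Muller & P & PSPACE & coNP-complete\\
 & & & Theorem~\ref{streett thm}\\ \hline
Generalized Rabin & coNP-complete & PSPACE & coNP-complete\\
 & & & Theorem~\ref{streett thm}\\ \hline
Emerson-Lei & coNP-complete & PSPACE & $\Pi_2^p$-complete\\
 & & & Theorem~\ref{el thm}\\ \hline
\end{tabular}
\caption{The complexity of deciding $L(\A)\subseteq L(\B)$, for a nondeterministic automaton $\A$ and a deterministic or HD automaton $\B$ with the same type of condition. The deterministic column follows from \cite{CDK93,EL87}. The third column lists upper bounds. For universality of HD Streett automata, the game already gives coNP, and only the lower bound is new.}
\label{t1}
\end{center}
\end{table}

The upper bounds rest on two structural results. The strategy of an HD automaton may need exponential memory, and so the obvious bound on the length of a counterexample to containment is exponential. We first show that for every acceptance condition, there is a graph with at most $|\A|\cdot|\B|$ vertices all of whose sufficiently varied paths spell counterexamples. We then show that for the classical conditions, this graph has a cycle of polynomial length that spells a counterexample. For the Emerson-Lei condition the second step fails, which matches the higher complexity there.

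The first result is proved by splicing runs of the strategy that meet in the same state of $\B$. Abu Radi and Kupferman use such splicing in order to bound from below the size of HD B\"uchi automata \cite{AK23}. For B\"uchi acceptance, a spliced run is accepting as soon as it contains accepting pieces infinitely often. For a general condition, we have to preserve the exact set of states that are visited infinitely often. We do so by splicing inside a bottom component of a graph in which the splices themselves are edges. The vertices of the small graph are follower sets, as in the Fischer cover of a sofic shift \cite{LM95}. Related deterministic structures are known for HD B\"uchi and co-B\"uchi automata \cite{KS15}, and serve as the layers of the canonical automata of \cite{CLW26}.

The lower bounds show that the efficiency of the parity case does not extend to the other conditions. For Streett and Muller automata, history determinism turns a problem in P into a coNP-complete one. For Rabin automata, we do not obtain a completeness result, and NP-hardness or coNP-hardness would imply that NP${}={}$coNP. Instead, we rule out a polynomial algorithm under a standard cryptographic assumption.

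\section{Preliminaries}

\subsection{Languages and Automata}

For a language $L\subseteq\Sigma^\omega$ and a word $u\in\Sigma^*$, let $u^{-1}L=\{w: uw\in L\}$. An {\em automaton\/} is a tuple $\A=\tup{\Sigma,Q,q_0,\delta,\alpha}$, where $\delta:Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$, and the condition $\alpha$ classifies the subsets of $Q$ as accepting or rejecting. A run is accepting if the set of states that it visits infinitely often is accepting, and $L(\A)$ is the set of words that have an accepting run. We write $|\A|$ for $|Q|$, and $\A^q$ for $\A$ with initial state $q$. We consider the following conditions, and describe for each when a set $S$ is accepting.

\begin{itemize}
\item A {\em Rabin\/} condition is a list of pairs $\tup{G,B}$ of subsets of $Q$. For some pair, $S$ should meet $G$ and avoid $B$. In a {\em generalized Rabin\/} condition, $G$ is replaced by several sets, all of which $S$ should meet.
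\item A {\em Streett\/} condition is a list of pairs $\tup{R,G}$. For every pair, if $S$ meets $R$, then it should meet $G$.
\item A {\em Muller\/} condition is an explicit list of the accepting sets.
\item An {\em Emerson-Lei\/} condition is a Boolean formula over atoms $\Inf(T)$, for $T\subseteq Q$. The atom $\Inf(T)$ holds if $S$ meets $T$.
\end{itemize}

The B\"uchi and parity conditions are special cases of both the Rabin and the Streett conditions. We call all the above conditions, except for Emerson-Lei, {\em classical}. A classical condition can be rewritten in polynomial time as a disjunction of Streett conditions. Indeed, meeting $G$ and avoiding $B$ are expressed by the Streett pairs $\tup{Q,G}$ and $\tup{B,\emptyset}$, and a Muller condition is a generalized Rabin condition.

We say that $\alpha$ has {\em width at most $k$\/} if the family of accepting sets is a union of $k$ families, each closed under union. A Streett condition has width $1$, and so the width of a classical condition is at most the size of its description.

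\subsection{HD Automata}

An automaton $\B=\tup{\Sigma,Q,q_0,\delta,\alpha}$ is {\em history deterministic\/} if there is a strategy $f:\Sigma^*\to Q$ such that for every word $w=\sigma_1\sigma_2\cdots$, the sequence $f(\epsilon),f(\sigma_1),f(\sigma_1\sigma_2),\ldots$ is a run on $w$, which is accepting if $w\in L(\B)$. In our decision problems, history determinism is a promise on the input. Our upper bounds extend to conditions on transitions, since storing the last transition in the state preserves history determinism.

A strategy as above is a winning strategy in a finite game with an $\omega$-regular objective, and so it can be chosen to have finite memory \cite{BL69,HP06}. Thus, every HD automaton $\B$ has a {\em resolver}. This is a deterministic automaton $\D$, all of whose states are reachable, with a map $\pi$ from its states to $Q$, such that:
\begin{itemize}
\item $\pi$ maps the initial state to $q_0$, and transitions to transitions with the same letter;
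\item a set $S$ is accepting in $\D$ iff $\pi(S)$ is accepting in $\B$;
\item $L(\D)=L(\B)$.
\end{itemize}
We make no assumption on the size of $\D$. The following is known as {\em semantic determinism\/} of the transitions that $\D$ uses \cite{KS15,AK23}.

\begin{proposition}\label{sd prop}
Consider a path of $\B$ from $q_0$ to $q$ that is labeled $u$ and consists of images of transitions of $\D$. Then $L(\B^q)=u^{-1}L(\B)$.
\end{proposition}

\begin{proof}
If $\D$ reaches $d$ on a word $w$, then $L(\B^{\pi(d)})=w^{-1}L(\B)$. One inclusion holds because $\B$ can reach $\pi(d)$ on $w$. The other holds because $\D$ accepts all the words in $L(\B)$ that start with $w$. Hence, the image $\tup{s,\sigma,s'}$ of a transition of $\D$ satisfies $L(\B^{s'})=\sigma^{-1}L(\B^s)$, and the claim follows by induction on $|u|$.
\end{proof}

\subsection{Graphs and Rich Paths}

A {\em graph\/} is a finite directed multigraph whose edges are labeled by letters. A path is a sequence of consecutive edges, and $\lab(x)$ is the word along the path $x$. We view automata as graphs. A {\em loop\/} is a strongly connected subgraph with at least one edge. A strongly connected component is a {\em bottom component\/} if no edge leaves it.

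The product $G\times\B$ has vertices $\tup{g,q}$, and has an edge for every edge of $G$ and transition of $\B$ with the same letter. For a deterministic $\D$, a path of $G$ from $g$ has a unique {\em lift\/} to $G\times\D$ from each vertex $\tup{g,d}$. A loop of $G\times\B$ or of $G\times\D$ is {\em accepting\/} if the set of second components of its vertices is accepting, and is {\em rejecting\/} otherwise.

For a loop $C$ in such a product and a vertex $p$ of $C$, the {\em follower set\/} $F(C,p)$ consists of the projections on $G$ of the finite paths of $C$ that start in $p$. It is closed under prefixes, and it determines the first component of $p$. We write $z^{-1}F=\{y:zy\in F\}$ also for sets of paths. In $G\times\D$, if the lift from $p$ of $z\in F(C,p)$ ends in $p'$, then
\begin{equation}\label{residual eq}
z^{-1}F(C,p)=F(C,p').
\end{equation}

Let $G$ be strongly connected, with at least one edge. An infinite path of $G$ is {\em rich\/} if every finite path of $G$ occurs in it infinitely often. Rich paths exist from all vertices. Note that a bottom component of $G\times\D$ contains a vertex $\tup{g,d}$ for every vertex $g$ of $G$. The following is folklore.

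\begin{lemma}\label{rich lemma}
Let $x$ be a rich path of $G$, and let $\D$ be deterministic. The edges that a lift of $x$ traverses infinitely often form a bottom component of $G\times\D$.
\end{lemma}

\begin{proof}
These edges form a loop $C$. Assume that an edge $e$ that is not in $C$ starts in a vertex of $C$. Fix a vertex $g$ of $G$ that appears in $C$. We construct a path $y$ from $g$ whose lift from every vertex $\tup{g,d}$ of $C$ uses an edge outside $C$. We start with the empty path and go over these vertices. If the lift of the current $y$ from $\tup{g,d}$ is in $C$, we extend $y$ so that this lift proceeds to the source of $e$ and traverses $e$. Now, $y$ occurs in $x$ after the lift of $x$ has settled in $C$, which is a contradiction.
\end{proof}

\section{Counterexamples to Containment}

In this section we prove the two structural results. Throughout, $\A$ is an automaton with $m$ states, $\B$ is an HD automaton with $n$ states, and $\D$ is a resolver for $\B$, with a map $\pi$. The condition of $\A$ is arbitrary.

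\subsection{Small Witnesses}

A {\em witness\/} is a tuple $\tup{H,\eta,h_0,\rho}$ that satisfies the following.
\begin{itemize}
\item[(W1)] $H$ is a strongly connected graph with at least one edge, and $\eta$ maps the vertices and edges of $H$ to states and transitions of $\A$, preserving sources, targets, and letters. Distinct edges with the same source have distinct images.
\item[(W2)] The image of the vertex set of $H$ is accepting in $\A$, $h_0$ is a vertex of $H$, and $\rho$ is a path of $\A$ from its initial state to $\eta(h_0)$.
\item[(W3)] For every rich path $x$ of $H$ from $h_0$, we have $\lab(\rho)\cdot\lab(x)\notin L(\B)$.
\end{itemize}
By (W1) and (W2), the words in (W3) are in $L(\A)$. Thus, a witness refutes containment.

\begin{theorem}\label{witness thm}
Whatever the condition of $\B$ is, if $L(\A)\not\subseteq L(\B)$, then there is a witness in which $H$ has at most $mn$ vertices and $|\rho|<mn$.
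\end{theorem}

\begin{proof}
Call a loop of $\A\times\D$ {\em bad\/} if it is reachable from the initial vertex, it is rejecting, and the set of its first components is accepting in $\A$. Bad loops exist: lift an accepting run of $\A$ on a word not in $L(\B)$, and take the edges that are traversed infinitely often. Choose a bad loop $C$ and a vertex $p_0=\tup{a_0,d_0}$ of $C$ such that $F(C,p_0)$ is maximal with respect to inclusion, among all such choices. Let $u$ be the label of a path from the initial vertex to $p_0$.

The vertices of $H$ are the sets $F(C,p)$, for the vertices $p$ of $C$, and $h_0=F(C,p_0)$. For every vertex $h$ and transition $e\in h$, there is an edge from $h$ to $e^{-1}h$, which $\eta$ maps to $e$. Also, $\eta(h)$ is the state in which the paths in $h$ start. By (\ref{residual eq}), the graph $H$ is well defined and is an image of $C$. So, it satisfies (W1), and the image of its vertex set is accepting in $\A$. We identify a path from $h$ with its image in $\A$. Then, the finite paths from $h$ are exactly the elements of $h$. We proceed in four steps.

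\medskip\noindent
{\em Step 1: for every rich path $x$ from $h_0$, we have $u\cdot\lab(x)\notin L(\B)$.}
The map $\tup{a,d}\mapsto\tup{F(C,\tup{a,d}),d}$ sends $C$ onto a loop of $H\times\D$. By the definition of $H$, this loop contains all the edges that start in its vertices, and so it is a bottom component. It contains $\tup{h_0,d_0}$ and is rejecting. By Lemma~\ref{rich lemma}, the automaton $\D$ rejects $u\cdot\lab(x)$.

\medskip\noindent
{\em Step 2: splicing.}
Refer to the edges of $H\times\D$ as {\em moves}. We obtain a graph $J$ by adding unlabeled edges, termed {\em jumps}. There is a jump from $\tup{h,d}$ to $\tup{h',d}$ if $\eta(h)=\eta(h')$ and there is a sequence of moves from $\tup{h,d}$ to some $\tup{h',d'}$ with $\pi(d')=\pi(d)$. Thus, a jump does not change the states of $\A$ and $\D$, and $\B$ can imitate it by reading a word.

Let $K$ be a bottom component of $J$ that is reachable from $\tup{h_0,d_0}$. Let $C'$ be the image of the moves of $K$ under the map $\tup{h,d}\mapsto\tup{\eta(h),d}$. The two ends of a jump have the same image, and so $C'$ is a loop of $\A\times\D$ that is reachable from $p_0$. We claim that $C'$ is bad. Since $K$ is closed under moves, all the vertices of $H$ appear in it. Hence, $C'$ and $C$ have the same set of first components. It is left to show that the set $S=\{\pi(d):\tup{h,d}\in K\}$ is rejecting in $\B$.

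Take an infinite path $\theta$ of $J$ from $\tup{h_0,d_0}$ that enters $K$, visits all the vertices of $K$ infinitely often, and contains, for every finite path $y$ of $H$, infinitely many sequences of consecutive moves that project on $y$. Apply to $\theta$ the map $\tup{h,d}\mapsto\tup{h,\pi(d)}$, and replace each jump by the image of a sequence of moves that justifies it. This image leads from $\tup{h,\pi(d)}$ to $\tup{h',\pi(d')}=\tup{h',\pi(d)}$, and so the result is a path of $H\times\B$ from $\tup{h_0,\pi(d_0)}$. Its projection $x$ on $H$ is rich. The moves that justify a jump in $K$ are themselves in $K$, and so its projection on $\B$ visits infinitely often exactly the states in $S$. Since $\B$ can reach $\pi(d_0)$ on $u$, we get a run of $\B$ on $u\cdot\lab(x)$ that visits infinitely often exactly the states in $S$. By Step 1, this run is rejecting, and thus $C'$ is bad.

\medskip\noindent
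{\em Step 3: $H$ has at most $mn$ vertices.}
Let $K'\subseteq K$ be a bottom component of $H\times\D$, and fix a vertex $\tup{h_0,d_1}$ in it. All the paths of $H$ from $h_0$ lift to $K'$, and so $F(C',\tup{a_0,d_1})\supseteq h_0$. By Step 2 and the maximality of $h_0$, we have
\begin{equation}\label{max eq}
F(C',\tup{a_0,d_1})=h_0.
\end{equation}
Consider vertices $\tup{h,d}$ and $\tup{h',d'}$ of $K'$ with $\eta(h)=\eta(h')$ and $\pi(d)=\pi(d')$. We show that $h=h'$. Let $z$ be a path of $H$ whose lift leads from $\tup{h_0,d_1}$ to $\tup{h,d}$. Then $h=z^{-1}h_0$. As $K'$ is strongly connected, there is a jump from $\tup{h,d}$ to $\tup{h',d}$. Hence, for every $y\in h'$, we can follow $z$, jump, and follow $y$, all inside $K$. It follows that $zy\in F(C',\tup{a_0,d_1})$, and by (\ref{max eq}) we have $y\in h$. Thus $h'\subseteq h$, and the other inclusion is symmetric. Every vertex of $H$ appears in $K'$, and there are at most $mn$ pairs $\tup{\eta(h),\pi(d)}$, so the bound follows.

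\medskip\noindent
{\em Step 4: shortening $u$.}
Let $\B'$ be the subgraph of $\B$ that consists of the images of the transitions of $\D$. The vertex $\tup{a_0,\pi(d_0)}$ is reachable in $\A\times\B'$ by a path labeled $u$. Let $\rho$ be the projection on $\A$ of a shortest path to this vertex. Then $|\rho|<mn$. By Proposition~\ref{sd prop}, we have $\lab(\rho)^{-1}L(\B)=L(\B^{\pi(d_0)})=u^{-1}L(\B)$. Hence, (W3) follows from Step 1.
\end{proof}

\subsection{Short Counterexamples}

A periodic path of $H$ is in general not rich, and $\B$ may accept its label. We show that when the width is small, all the ways in which this can happen are covered by a few small automata. A single short cycle then escapes all of them.

\begin{theorem}\label{lasso thm}
Assume that the condition of $\B$ has width at most $k$. If $L(\A)\not\subseteq L(\B)$, then there is a word $uv^\omega\in L(\A)\setminus L(\B)$ with $|u|<mn$ and $1\leq |v|\leq kmn^3+m^2n$. Moreover, $\A$ has an accepting run on it that consists of a path labeled $u$ and repetitions of a cycle labeled $v$.
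\end{theorem}

\begin{proof}
Let $\F_1,\ldots,\F_k$ be families that are closed under union and together form the accepting sets of $\B$. Let $\tup{H,\eta,h_0,\rho}$ be a witness as in Theorem~\ref{witness thm}, let $u=\lab(\rho)$, and let $d_0$ now denote the state that $\D$ reaches on $u$. Call a loop of $H\times\D$ {\em good\/} if it is accepting and is reachable from $\tup{h_0,d_0}$. Consider the sets $F(C,p)$, where $C$ is good and $p$ is a vertex of $C$ whose first component is $h_0$. Let $\M$ be the collection of those that are maximal with respect to inclusion. We prove that:
\begin{itemize}
\item[(a)] $|\M|\leq kn$.
\item[(b)] For every $F\in\M$ and finite path $z$ from $h_0$, there is an extension $zy\notin F$ with $|y|\leq mn^2$.
\end{itemize}

Consider $F=F(C,p)\in\M$, with $p=\tup{h_0,d}$. The image of $C$ in $H\times\B$ is a loop that contains $t=\tup{h_0,\pi(d)}$, and whose set of second components is in some $\F_i$. Let $T$ be the union of all the loops of $H\times\B$ that contain $t$ and whose set of second components is in $\F_i$. Since $\F_i$ is closed under union, $T$ is an accepting loop. It depends only on $i$ and $\pi(d)$. Thus, (a) follows once we show that $F=F(T,t)$.

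Clearly, $F\subseteq F(T,t)$. For the other direction, let $\theta$ be a rich path of $T$ from $t$, and let $w$ be a word on which $\D$ reaches $d$. The projection of $\theta$ on $\B$ is an accepting run from $\pi(d)$. Hence, $w\cdot\lab(\theta)$ is in $L(\B)$, and $\D$ accepts it. By Lemma~\ref{rich lemma}, the lift of $\theta$ from $\tup{t,d}$ ends in an accepting bottom component of $T\times\D$. This component contains a vertex $\tup{t,d'}$, from which all the paths of $T$ lift to it. Its projection on $H\times\D$ is therefore a good loop $C'$ with $F(C',\tup{h_0,d'})\supseteq F(T,t)\supseteq F$. By maximality, the three sets are equal.

We turn to (b). If $z\notin F$, take the empty $y$. Otherwise, let $p'$ be the end of the lift of $z$ from $p$, and let $t'$ be the image of $p'$ in $T$. Then,
\[ z^{-1}F=F(C,p')\subseteq F(T,t')\subseteq z^{-1}F(T,t)=z^{-1}F. \]
So, as $z$ ranges over $F$, the set $z^{-1}F$ takes at most $mn^2$ values, one for each vertex of $T$.

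Some extension of $z$ is not in $F$. Indeed, otherwise all the paths from $p'$ stay in $C$, and $C$ is an accepting bottom component that is reachable from $\tup{h_0,d_0}$. A rich path of $H$ whose lift enters $C$ would then contradict (W3), by Lemma~\ref{rich lemma}. Let $y$ be a shortest path with $zy\notin F$. The sets $(zy')^{-1}F$, for the proper prefixes $y'$ of $y$, are distinct, as otherwise we could remove a cycle from $y$. Hence $|y|\leq mn^2$, which proves (b).

Starting with the empty path, apply (b) to the members of $\M$ one after the other. As they are closed under prefixes, we get a path of length at most $kmn^3$, no extension of which belongs to a member of $\M$. Extend it to a nonempty cycle $z$ through $h_0$ that visits a preimage of every state in the image of $\eta$. This takes at most $m$ further segments, each of length at most $mn$. Let $v=\lab(z)$. By (W2), the path $\rho\cdot\eta(z)^\omega$ is an accepting run of $\A$ on $uv^\omega$.

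Assume that $uv^\omega\in L(\B)$. Then the edges that the lift of $z^\omega$ from $\tup{h_0,d_0}$ traverses infinitely often form a good loop $C$. A late copy of $z$ shows that $z\in F(C,p)$ for a vertex $p$ whose first component is $h_0$. So $z$ belongs to a member of $\M$, which is a contradiction.
\end{proof}

\begin{corollary}\label{conp cor}
Containment of an Emerson-Lei automaton in an HD automaton with a classical condition is in coNP.
\end{corollary}

\begin{proof}
To refute containment, guess $u$, $v$, and the run of $\A$ from Theorem~\ref{lasso thm}, and check that the run is accepting. Checking that $uv^\omega\notin L(\B)$ amounts to one emptiness test for each Streett disjunct of the condition of $\B$, which can be done in polynomial time \cite{EL87}.
\end{proof}

\begin{remark}
History determinism cannot be relaxed to semantic determinism, which only requires all the $\sigma$-successors of a state to have the same language. Universality of semantically deterministic B\"uchi automata is PSPACE-hard \cite{AK23}, and so polynomial counterexamples for them would imply that coNP${}={}$PSPACE.
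\end{remark}

\section{History-Deterministic Streett and Muller Automata}

In this section we show that Corollary~\ref{conp cor} is tight. We use the same transition structure for both conditions. The Streett pairs are in the spirit of the reduction from satisfiability to games in \cite{EJ99}. Visiting all the literals below a given one, in order to keep a Muller condition short, is a device from \cite{HD05}. The point here is that the automaton is HD also when it is not universal.

\begin{theorem}\label{streett thm}
Containment, equivalence, and universality are coNP-complete for HD Streett, HD Muller, and HD generalized Rabin automata. Hardness holds already over an alphabet with three letters.
\end{theorem}

\begin{proof}
The upper bounds follow from Corollary~\ref{conp cor}. For the lower bounds, it is enough to consider universality of Streett and Muller automata. Let $\varphi$ be a 3CNF formula with clauses $c_0,\ldots,c_{m-1}$ over $x_1,\ldots,x_n$. We write $\tup{j,b}$ for the literal that says $x_j=b$. Let $\Sigma=\{1,2,3\}$. A letter $\sigma$ in position $i\geq 0$ of a word {\em selects\/} the $\sigma$-th literal of the clause $c_{i\bmod m}$. Let $L_\varphi$ be the set of words in which, for some $j$, both $\tup{j,0}$ and $\tup{j,1}$ are selected infinitely often.

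If $\varphi$ has a satisfying assignment, then a word that selects only literals that are true in it is not in $L_\varphi$. Conversely, in a word not in $L_\varphi$, the literals that are selected infinitely often are consistent, and they include a literal from each clause. Thus, $L_\varphi=\Sigma^\omega$ iff $\varphi$ is unsatisfiable.

We define an automaton with states $Q=\Z_m\times\{0,\ldots,n\}\times\{0,1\}$ and initial state $\tup{0,0,0}$. We call $j$ the {\em level\/} of the state $\tup{i,j,b}$. When it reads $\sigma$ in this state, the automaton has the following options:
\begin{itemize}
\item {\em stay}, moving to $\tup{i+1,j,b}$;
\item {\em descend}, moving to $\tup{i+1,j-1,b}$, provided that $j\geq 1$;
\item {\em load}, moving to $\tup{i+1,j',b'}$, where $\tup{j',b'}$ is the $\sigma$-th literal of $c_i$.
\end{itemize}
Let $Q_{j,b}=\Z_m\times\{j\}\times\{b\}$. The Muller condition consists of the sets $S_1,\ldots,S_n$, where $S_\ell$ contains all the states of level at most $\ell$. The Streett condition consists of the pair $\tup{Q,\,Q\setminus(Q_{0,0}\cup Q_{0,1})}$, and of the pairs $\tup{Q_{j,b},Q_{j,1-b}}$, for $1\leq j\leq n$ and $b\in\{0,1\}$. Each $S_\ell$ satisfies the Streett condition. We show that a run that satisfies the Streett condition reads a word in $L_\varphi$, and that there is a strategy whose runs on the words in $L_\varphi$ satisfy the Muller condition. It follows that both automata are HD and recognize $L_\varphi$.

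First, consider a run that satisfies the Streett condition, and let $j$ be the highest level that it visits infinitely often. Then $j\geq 1$, and the run enters each of $Q_{j,0}$ and $Q_{j,1}$ from the outside infinitely often. Eventually it visits no level above $j$, and from then on such an entry must be a load. So, both literals of $x_j$ are selected infinitely often.

We now describe the strategy. A {\em $\tup{j,b}$-sweep\/} loads $\tup{j,b}$, and then spends $m$ steps in each of $Q_{j,b},Q_{j-1,b},\ldots,Q_{0,b}$, thus visiting all their states. We call $j$ the index of the sweep. Between sweeps, the strategy stays in level $0$. For each $j$, it remembers the bit $b_j$ of the last sweep with index $j$ that it has started, where initially $b_j=0$. Whenever the input selects $\tup{j,1-b_j}$ and no sweep with index at least $j$ is in progress, it abandons the current sweep, if there is one, and starts a $\tup{j,1-b_j}$-sweep.

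Consider a word in $L_\varphi$. Infinitely many sweeps are started on it. Otherwise, eventually no sweep is in progress and the bits $b_j$ are fixed, yet some literal $\tup{j,1-b_j}$ is selected again. Let $\ell$ be the largest index of infinitely many sweeps. From some point on, no sweep with a larger index is in progress. From then on, the run stays in $S_\ell$, and all the sweeps with index $\ell$ are completed. Since their bits alternate, the run visits infinitely often exactly the states in $S_\ell$.
\end{proof}

\section{History-Deterministic Rabin Automata}

For Rabin automata, containment and its failure both have short certificates.

\begin{theorem}\label{rabin upper}
Containment of an automaton with a classical condition in an HD Rabin automaton is in NP$\,\cap\,$coNP. Hence, so are equivalence and universality for HD Rabin automata.
\end{theorem}

\begin{proof}
Membership in coNP is Corollary~\ref{conp cor}. Membership in NP is the usual argument by simulation \cite{HKR02,HP06,Sch20}. By handling each disjunct separately, we may assume that $\A$ is a Streett automaton. In each round of the game, one player picks a transition of $\A$, and the other answers with a transition of $\B$ with the same letter. The second player wins a play if the run of $\A$ is rejecting or the run of $\B$ is accepting. As $\B$ is HD, she has a winning strategy iff $L(\A)\subseteq L(\B)$. Her objective is a Rabin condition, and Rabin games are in NP \cite{EJ99}.
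\end{proof}

We continue to the evidence that the problems are not in P. Let $p$ be an odd prime. In the {\em Learning with Errors\/} problem (LWE) \cite{Reg09}, we are given a uniformly random matrix $M\in\Z_p^{m\times n}$ and a vector $t=Ms^*+e$, where $e$ has small entries, and we have to find $s^*\in\Z_p^n$. We assume that the entries of $e$ are in $[-\beta,\beta]$, where $4\beta m<p-1$, and that $m=r^2$ for an integer $r$.

We say that $M$ is {\em spread\/} if every vector in $\Z_p^n$ is equal to $w^{\sf T}M$ for some $w\in\{0,1\}^m$. Such short vectors $w$ are the standard tool for certifying that a solution is unique (see, for example, \cite{GPV08}). The following lemma is standard too.

\begin{lemma}\label{spread lemma}
If $m\geq 3n\log_2p$, then all but a $2p^{-n}$ fraction of the matrices are spread.
\end{lemma}

\begin{proof}
Distinct nonzero vectors in $\{0,1\}^m$ are linearly independent over $\Z_p$. So, for a random $M$, the $2^m-1$ vectors $w^{\sf T}M$ with $w\neq 0$ are uniform and pairwise independent. By Chebyshev's inequality, they miss a given vector with probability at most $p^n/(2^m-1)$. A union bound gives $p^{2n}/(2^m-1)\leq 2p^{-n}$.
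\end{proof}

We construct an automaton that reads repeated attempts to compute $Ms^*$ column by column, and accepts if infinitely many attempts are wrong. The automaton is too small to store a partial sum. Instead, it splits the sum into $r$ blocks, and stores for each block a short tag of its choice. It does not know what the tags mean. The strategy, which may depend on $s^*$ and on the vectors $w$, gives them a meaning.

\begin{lemma}\label{rabin lemma}
Given $M$, $t$, $\beta$, an index $j_0\in\{1,\ldots,n\}$, and $c_0\in\Z_p$, one can construct in time $(np)^{O(r)}$ a Rabin automaton with the following property. If $M$ is spread and $t=Ms^*+e$ for some $e\in[-\beta,\beta]^m$, then the automaton is HD, and it is universal iff $s^*_{j_0}\neq c_0$.
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_n$ be the columns of $M$. For $v\in\Z_p^m$ and $1\leq a\leq r$, let $v[a]\in\Z_p^r$ be the $a$-th block of $r$ entries of $v$. The alphabet is $\Z_p^r$. We partition a word into {\em rounds\/} of $n(r+1)$ letters, and read a round as a sequence $s_1,v_1,\ldots,s_n,v_n$. Here, $s_i\in\Z_p$ is the first entry of one letter, and $v_i\in\Z_p^m$ is given by the next $r$ letters $v_i[1],\ldots,v_i[r]$. Let $v_i^*=\sum_{j\leq i}s_j^*M_j$. A round is {\em correct\/} if $s_i=s_i^*$ and $v_i=v_i^*$ for all $i$. Let $L$ be the set of words with infinitely many incorrect rounds. We first construct an HD automaton $\B$ for $L$, using only $M$, $t$, and $\beta$.

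The set of {\em tags\/} is $\{\top,\bot\}\cup(\{1,\ldots,n\}\times\Z_p\times\Z_p)$. A state of $\B$ holds the position in the round, the last value $s_i$, the last letter, tags $\tau_1,\ldots,\tau_r$, and the tag that was last overwritten. When $\B$ reads $v_i[a]$, it overwrites the current value $\tau$ of $\tau_a$ by an arbitrary tag $\tau'$. This is its only nondeterministic choice. In this step:
\begin{itemize}
\item it {\em announces\/} the quadruple $\tup{i,a,v_i[a],\tau'}$;
\item if $i>1$, it {\em quotes\/} the quadruple $\tup{i-1,\,a,\,v_i[a]-s_iM_i[a],\,\tau}$;
\item it raises an {\em alarm\/} if $i=1$ and $v_1[a]\neq s_1M_1[a]$, or if $i=n$ and $t[a]-v_n[a]$ has an entry outside $[-\beta,\beta]$ modulo $p$.
\end{itemize}
A run is accepting if it raises infinitely many alarms, or if some quadruple is quoted infinitely often and announced only finitely often. All three events are determined by the state that is entered. So this is a Rabin condition, and $\B$ can be constructed in time $(np)^{O(r)}$.

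In a correct round there are no alarms, and every quoted quadruple was announced earlier in the same round. Hence, $L(\B)\subseteq L$. We describe a strategy that accepts all the words in $L$.

For every $j$ and every $c\neq s_j^*$, use the fact that $M$ is spread and $p$ is prime in order to fix $w_{j,c}\in\{0,1\}^m$ such that
\[ (c-s_j^*)\,(w_{j,c}\cdot M_j)=\tfrac{p-1}{2} \qquad\text{and}\qquad w_{j,c}\cdot M_i=0\ \text{ for all } i\neq j, \]
where the inner products are taken in $\Z_p$. Call a quadruple $\tup{i,a,y,\tau}$ {\em honest\/} if one of the following holds:
\begin{itemize}
\item $\tau=\bot$;
\item $\tau=\top$ and $y=v_i^*[a]$;
\item $\tau=\tup{j,c,g}$, where $c\neq s_j^*$ and $g=w_{j,c}[a]\cdot y$.
\end{itemize}

In each round, the strategy chooses $\top$ as long as the round, up to and including the current letter, agrees with a correct one. If the first mistake is in a block $v_i[a]$, then it chooses $\bot$ for this block and for the rest of the round. If the first mistake is a value $s_j=c\neq s_j^*$, then for the rest of the round it chooses for each block $v_i[a]$ the tag $\tup{j,\,c,\,w_{j,c}[a]\cdot v_i[a]}$. Thus, the strategy announces only honest quadruples. We show that in every incorrect round it raises an alarm or quotes a quadruple that is not honest. As there are finitely many quadruples, it then accepts all the words in $L$.

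Assume first that the first mistake is in $v_i[a]$. If $i=1$, there is an alarm. If $i>1$, then the overwritten tag is $\top$, and $v_i[a]-s_i^*M_i[a]\neq v_{i-1}^*[a]$. So, the quoted quadruple is not honest.

Assume now that the first mistake is $s_j=c$, and let $w=w_{j,c}$. Assume towards contradiction that the round has no alarm and that all its quoted quadruples are honest. Then $v_j=v_{j-1}^*+cM_j$, where $v_0^*=0$. For $j=1$ this holds since there is no alarm, and for $j>1$ since the tags that are overwritten while reading $v_j$ are $\top$. Hence,
\[ w\cdot(v_j-v_j^*)=(c-s_j^*)\,(w\cdot M_j)=\tfrac{p-1}{2}. \]
For $i>j$, the honesty of the quotes gives $w[a]\cdot(v_i[a]-s_iM_i[a])=w[a]\cdot v_{i-1}[a]$, for all $a$. Summing over $a$, and using $w\cdot M_i=0$, we get $w\cdot v_i=w\cdot v_{i-1}$. Likewise, $w\cdot v_i^*=w\cdot v_{i-1}^*$. Therefore, $w\cdot(v_n-v_n^*)=\frac{p-1}{2}$. On the other hand, the entries of both $t-v_n$ and $t-v_n^*=e$ are in $[-\beta,\beta]$. So, $w\cdot(v_n-v_n^*)$ is congruent to an integer of absolute value at most $2\beta m<\frac{p-1}{2}$, which is a contradiction.

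Finally, modify $\B$ so that it raises an alarm also whenever it reads $s_{j_0}\neq c_0$. If $s^*_{j_0}=c_0$, then correct rounds still raise no alarm. The language is then still $L$, which is not universal, and the strategy still accepts it. If $s^*_{j_0}\neq c_0$, then every correct round raises an alarm, and the same strategy accepts all words. In both cases the automaton is HD.
\end{proof}

\begin{theorem}\label{rabin lower}
Assume that universality of HD Rabin automata is decidable in polynomial time. Let $p$ be an odd prime that is bounded by a polynomial in $n$, let $m$ be the least square that is at least $3n\log_2p$, and let $4\beta m<p-1$. Then there is an algorithm that runs in time $2^{O(\sqrt{n}\log^{3/2}n)}$ and, for all but a $2p^{-n}$ fraction of the matrices $M$, recovers $s^*$ from $M$ and $Ms^*+e$, for all $s^*\in\Z_p^n$ and $e\in[-\beta,\beta]^m$.
\end{theorem}

\begin{proof}
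Apply Lemma~\ref{rabin lemma} to each of the $np$ pairs $\tup{j_0,c_0}$, and test the automata for universality. When $M$ is spread, the answers determine $s^*$. The bound on the fraction is Lemma~\ref{spread lemma}. The bound on the time follows from $r=O(\sqrt{n\log n})$ and $\log(np)=O(\log n)$.
\end{proof}

\begin{remark}
The theorem covers standard parameters, for example $p=\Theta(n^3)$ and Gaussian errors of width $n$. For these, the best known algorithms take time $2^{\Theta(n)}$ \cite{HKM18}, and LWE is as hard, under quantum reductions, as approximating worst-case lattice problems within polynomial factors \cite{Reg09}. The same proof shows that an algorithm for universality that runs in time $2^{(\log N)^{2-\varepsilon}}$ on inputs of size $N$, for some $\varepsilon>0$, would solve LWE in time $2^{o(n)}$.
\end{remark}

\section{History-Deterministic Emerson-Lei Automata}

An Emerson-Lei condition may have exponential width. In this section we show that counterexamples may then be exponentially long, and that Theorem~\ref{witness thm} still leads to a tight bound.

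Both lower bounds use the following structure $\S_n$, with $O(n)$ states, over the alphabet $\{0,1\}$. It reads its input in blocks of length $n$, and it guesses one bit with every letter. Thus, it guesses a vector in $\{0,1\}^n$ for every block. Its state holds the position in the block, the last letter, the last guess, and a flag that says whether the guesses in the current block have all been equal to the letters. Let $X_{j,b}$ and $Y_{j,b}$ be the sets of states in which the $j$-th letter of a block has just been read, and the letter, respectively the guess, is $b$. Let $E$ be the set of states that end a block that is equal to its guess.

\begin{theorem}\label{el long thm}
For every $n\geq 1$, there is an HD Emerson-Lei automaton of size $O(n)$ that is not universal, and such that every word $uv^\omega$ that it rejects has $|v|\geq 2^n$.
\end{theorem}

\begin{proof}
Equip $\S_n$ with the condition $\neg\Inf(E)\wedge\bigwedge_j\neg(\Inf(Y_{j,0})\wedge\Inf(Y_{j,1}))$. A run is accepting iff it eventually guesses a fixed vector, and this vector occurs as a block only finitely often. So, the automaton accepts exactly the words in which some vector occurs as a block only finitely often. It is HD: a strategy keeps its guess until the guess occurs as a block, and then moves to the next vector in a cyclic order on $\{0,1\}^n$. If $uv^\omega$ is rejected, then all the $2^n$ vectors are infixes of $v^\omega$, which has at most $|v|$ infixes of length $n$.
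\end{proof}

\begin{theorem}\label{el thm}
Containment, equivalence, and universality are $\Pi_2^p$-complete for HD Emerson-Lei automata. The upper bound for containment holds also when the contained automaton is not HD.
\end{theorem}

\begin{proof}
We start with the upper bound. To refute $L(\A)\subseteq L(\B)$, guess a tuple $\tup{H,\eta,h_0,\rho}$ within the bounds of Theorem~\ref{witness thm}. By (W1), it has polynomial size. Requirements (W1) and (W2) can be checked in polynomial time. We show that (W3) can be checked in coNP, using end components as in the analysis of Markov decision processes \cite{CY95}.

Let $u=\lab(\rho)$. An {\em end component\/} is a loop $K$ of $H\times\B$ such that for every vertex $\tup{h,q}$ of $K$ and every edge $e$ of $H$ from $h$, some edge of $K$ from $\tup{h,q}$ projects on $e$. We claim that (W3) fails iff an accepting end component is reachable from a vertex $\tup{h_0,q}$, where $q$ is a state that $\B$ can reach on $u$. The latter property is clearly in NP.

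Given such an end component $K$, take a path to $K$, followed by a rich path of $K$. Every finite path of $H$ is the projection of a path of $K$. So, the projection $x$ of our path on $H$ is rich, and its projection on $\B$ shows that $u\cdot\lab(x)\in L(\B)$. Conversely, assume that $u\cdot\lab(x)\in L(\B)$ for a rich path $x$, and let $d$ be the state that a resolver $\D$ reaches on $u$. By Lemma~\ref{rich lemma}, an accepting bottom component of $H\times\D$ is reachable from $\tup{h_0,d}$. Its image in $H\times\B$ is an accepting end component that is reachable from $\tup{h_0,\pi(d)}$.

For the lower bound, consider a formula $\forall x\,\exists y\,\varphi(x,y)$, where $x$ and $y$ are vectors of $n$ Boolean variables. Equip $\S_n$ with the condition
\[ \bigvee_j\big(\Inf(X_{j,0})\wedge\Inf(X_{j,1})\big)\ \vee\ \varphi', \]
where $\varphi'$ is obtained from $\varphi$ by replacing each $x_j$ by $\Inf(X_{j,1})$ and each $y_j$ by $\Inf(Y_{j,1})$. If the blocks of the input are not eventually constant, then all runs are accepting. If they are eventually equal to $x$, then a run is accepting iff $\varphi(x,y)$ holds, where $y_j$ indicates whether the run visits $Y_{j,1}$ infinitely often. Hence, the automaton rejects exactly the words whose blocks are eventually equal to some $x$ for which no suitable $y$ exists. So, it is universal iff the formula is true.

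Finally, the automaton is HD. For every $x$, fix a vector $y(x)$ that satisfies $\varphi(x,y(x))$, if there is one, and an arbitrary vector otherwise. The strategy that guesses $y(x)$ in the block after each block $x$ accepts all the words in the language.
\end{proof}

\end{document}
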